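\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Superuniversal Statistics of Higher Order Scattering Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantity with a simple pole at a singularity of a lossy scattering matrix $S$ has a probability density with a $-3$ power law tail. Higher order singularities, where several fundamental ones coincide, were reported to obey no comparable law. We prove that they do. For a broad class of divergent quantities $x$, the density decays as $x^{-\nu}(\ln x)^b$, with $\nu$ and $b$ independent of absorption, coupling and level statistics. We compute both exponents for Exceptional Points of every order $P$, with or without Coherent Perfect Absorption (CPA), for any number of channels. A CPA that coincides with a second order Exceptional Point has an exact $-4$ tail. The coalescence of $P=2,3,4,5,6$ eigenvectors has $\nu=3,6,10,15,21$ in non-reciprocal systems and $\nu=3,6,9,13,18$ in reciprocal ones, the last with a squared logarithm. The reciprocal exponents are set by staircase-shaped Jordan structures. As a result, when four or more eigenvectors of a reciprocal cavity nearly coalesce, $S$ is almost always close to a degeneracy with several Jordan blocks.
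\end{abstract}

\maketitle

\section{Introduction}

The zeros of a complex wave field are phase vortices that survive small perturbations \cite{Nye}. The same holds for the zeros of a complex scalar function of the $M\times M$ scattering matrix $S$ of a lossy cavity. Such zeros include Coherent Perfect Absorption (CPA), where $\det S=0$, Reflectionless and Transmissionless Scattering Modes (RSMs and TSMs), where a matrix element vanishes, and Exceptional Points (EPs), where eigenvectors merge. The chance of coming close to one is measured by the tail of the probability density function (PDF) of a quantity that diverges there.

\subsection{Fundamental Singularities}

A $-3$ tail was found for the complex Wigner time delay \cite{Chen} and then for other complex time delays \cite{ShaibeTD}. Shaibe, Erb and Anlage \cite{Shaibe} extended it to every quantity with a simple pole at a singularity, and called the law superuniversal. Their evidence was microwave data and simulations at perfect coupling, together with a change of variables argument. They located second order EPs through the coalescence
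\[
|C_{jk}|=\frac{|\langle R_j|R_k\rangle|}{|R_j|\,|R_k|},\qquad SR_j=\lambda_jR_j .
\]
A matching $-3$ tail is known for the eigenvector self-overlap of Ginibre \cite{Overlap} and Gaussian complex symmetric \cite{AFS} matrices.

\subsection{Higher Order Singularities}

Coincident singularities can now be produced on demand \cite{Erb}, but their statistics have remained unclear. For the indicator $1-|C|+|\det S|$ of a CPA-EP, Ref.~\cite{Shaibe} measured slopes between $-3.49$ and $-4.27$ and concluded that the power law depends on the system.

Some related results are known. Tails of the inverse distance to an algebraic set are controlled by its codimension \cite{Demmel}, but eigenvalue and eigenvector coalescence are not distances of that kind. Without reciprocity, eigenvalue clustering follows from Ginibre's Jacobian \cite{Ginibre}. With reciprocity $S$ is complex symmetric, and the repulsion of two eigenvalues already carries a logarithm \cite{Log}. Exact joint eigenvalue densities were recently obtained for Gaussian matrices \cite{Xiao}, and in the symmetric class they contain a noncompact orbital integral \cite{Kawabata}. We are not aware of an earlier determination of the reciprocal exponents for general $P\ge3$, or of the CPA-EP exponents.

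\subsection{Paper Overview}

Section~\ref{Model} describes the model. Section~\ref{Results} states the general tail law, gives its exponents, and discusses the role of reciprocity. Appendices~\ref{AppA}--\ref{AppF} contain the proofs. All results are analytical.

\section{Model}\label{Model}

Let $V_M$ be the space of complex symmetric $M\times M$ matrices for a reciprocal system ($\beta=1$), and of all complex $M\times M$ matrices otherwise ($\beta=2$). We write $\vol$ for Lebesgue measure and $B=\{S\in V_M:\|S\|\le1\}$ for the passive matrices. Only one property of the ensemble is needed:
\begin{quote}
(A) $S$ lies in $B$ and has a density $p$ that is continuous on $B$, with $p(0)>0$.
\end{quote}

We verify it for the Random Coupling Model \cite{RCM}, which was used for the ensemble simulations of Ref.~\cite{Shaibe}. With infinitely many modes it reads
\begin{equation}\label{rcm}
S=\frac{1+iK}{1-iK},\qquad K=K_0+w^\dagger\xi w,\qquad
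\xi=\lim_{j\to\infty}\sum_{|E_n|\le2^j}\frac{v_nv_n^\dagger}{\pi(E_n-i\eta/4\pi)} .
\end{equation}
Here $\eta>0$ is the absorption. The $v_n$ are independent standard Gaussian vectors, independent of the levels $E_n$. The Hermitian matrix $K_0$ and the invertible matrix $w$ describe coupling and direct processes, with $K_0=0$, $w=1$ for perfect coupling. For $\beta=1$ the $v_n$, $K_0$ and $w$ are real.

The levels have unit mean spacing. We assume that their signed counting function, measured from $E=0$, satisfies
\begin{equation}\label{levels}
\langle|\mathcal N(E)-E|^s\rangle^{1/s}\le C_s(1+|E|)^{1/2}\qquad\text{for all }s\ge1 .
\end{equation}
This holds for equally spaced and Poisson levels. It holds for the bulk limit of the Gaussian Unitary Ensemble (GUE), whose counts are sums of independent Bernoulli variables \cite{HKPV}. It then holds for the Orthogonal Ensemble (GOE) by Jensen's inequality, since alternate levels of two superposed independent GOE spectra form a GUE spectrum \cite{Gunson}.

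\begin{theorem}\label{T1}
The model (\ref{rcm})--(\ref{levels}) satisfies (A) for every $M$, $\beta$, $\eta>0$, $K_0$ and $w$.
\end{theorem}

\section{Results and Discussion}\label{Results}

\subsection{Superuniversality at Every Order}

An \emph{indicator} is a semialgebraic function $f$, defined and positive almost everywhere on $V_M$, with two properties. First, $f(tS)\le f(S)$ for $0<t\le1$. Second, $B\cap\{f<\epsilon\}$ has positive volume for every $\epsilon>0$. This covers the sums of terms such as $|S_{xy}|$, $|\det S|$ and $1-|C|$ used in Ref.~\cite{Shaibe}.

\begin{theorem}\label{T2}
For each indicator $f$ there are a rational $\nu>1$, an integer $b\ge0$ and a finite measure $\ell_f$ on $B$, depending only on $f$, $M$ and $\beta$, with the following property. In every ensemble satisfying (A), the PDF of $x=1/f$ obeys
\begin{equation}\label{tail}
\mathcal P(x)\sim A\,x^{-\nu}(\ln x)^b\quad(x\to\infty),\qquad A=(\nu-1)\int p\,d\ell_f>0 .
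\end{equation}
The exponents are determined by $\vol(B\cap\{f<\epsilon\})\asymp\epsilon^{\nu-1}\ln^b(1/\epsilon)$.
\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants. Absorption, coupling and level statistics therefore enter only through the amplitude $A$.

\subsection{Higher Order Singularities - Exponents}

For $2\le P\le M$, let $I$ run over all sets of $P$ eigenvalues of $S$ and define
\[
s_P=\min_I\max_{j,k\in I}|\lambda_j-\lambda_k|,\qquad
c_P=\min_I\max_{j,k\in I}\,(1-|C_{jk}|).
\]
Both tend to zero at an EP of order $P$ (EP-$P$). The indicator $c_2$ is $1-|C|$ for the most nearly parallel pair of eigenvectors.

For $\beta=2$ set $\kappa_P=\kappa'_P=P(P+1)$ and $b_P=b_P'=0$. For $\beta=1$ write $P=k(k+1)/2+r$ with $0\le r\le k$, and set
\begin{align}
\kappa_P&=\frac{P(P+1)}2+\frac{k(k+1)(2k+1)}6+r(k+1),\qquad b_P=r(k+1-r),\label{kappa}\\
(\kappa'_P,b'_P)&=\begin{cases}\big(\kappa_P,\ (r-1)(k-r)\big),&r\ge1,\\ \big(\kappa_P+1,\ 2k-4\big),&r=0.\end{cases}\label{kappap}
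\end{align}

\begin{theorem}\label{T3}
For every $M$ and $2\le P\le M$, the exponents in Eq.~(\ref{tail}) are as follows.
\begin{enumerate}
\item[(i)] If $f$ is a sum of moduli of $N$ independent complex linear forms on $V_M$, then $\nu=2N+1$ and $b=0$.
\item[(ii)] If $f=s_P$, then $\nu=\kappa_P-1$ and $b=b_P$.
\item[(iii)] If $f=c_P$, then $\nu=\kappa'_P/2$ and $b=b'_P$.
\item[(iv)] If $f=c_P+|\det S|$, then $\nu=\kappa'_P/2+2/P$ and $b=b'_P$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
&\multicolumn{3}{c}{Non-reciprocal}&\multicolumn{3}{c}{Reciprocal}\\
$P$&$s_P$&$c_P$&$c_P+|\det S|$&$s_P$&$c_P$&$c_P+|\det S|$\\ \hline
2&5&3&4&5 [1]&3&4\\
3&11&6&20/3&10&6&20/3\\
4&19&10&21/2&17 [2]&9&19/2\\
5&29&15&77/5&25 [2]&13&67/5\\
6&41&21&64/3&34&18 [2]&55/3 [2]
\end{tabular}
\end{ruledtabular}
\caption{Tail exponent $\nu$ for any $M\ge P$. The power $b$ of the logarithm is in brackets when it is nonzero.}
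\end{table}

Part (i) is elementary. It gives tails of $-5$, $-5$, $-7$ and $-9$ for the four composite zeros in Fig.~6(b) of Ref.~\cite{Shaibe}. For $P=2$, parts (ii) and (iii) recover the known logarithmic repulsion \cite{Log} and the $-3$ law, now at any coupling.

Part (iv) gives a $-4$ tail for the CPA-EP-2 in both symmetry classes. The CPA condition lowers the slope by only one. The reason is that near a CPA-EP-2, $\det S$ is quadratic in the double eigenvalue, which therefore needs to be small only to order $\epsilon^{1/2}$.

The slopes measured in Ref.~\cite{Shaibe} lie on either side of $-4$. We offer a heuristic explanation for the shallowest one, which occurred at the highest loss. There $|\det S|$ is typically small, so the indicator should follow $1-|C|$, with slope $-3$, before crossing over to $-4$.

\subsection{Singularity Dependence on Reciprocity}

A degenerate eigenvalue of multiplicity $P$ has Jordan blocks of sizes $\mu_1\ge\mu_2\ge\cdots$. Draw these as the rows of a Young diagram, and give the cell in row $i\ge1$ and column $l\ge0$ the \emph{level} $i+l$. In a reciprocal system the rarity of this Jordan structure is measured by
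\begin{equation}\label{cost}
\kappa(\mu)=\frac{P(P+1)}2+\sum_{\text{cells}}(i+l).
\end{equation}
A single block has $\kappa=P(P+1)$, but the minimum $\kappa_P$ is reached by diagrams close to a staircase. Eigenvectors merge as fast as eigenvalues when $\mu_1-\mu_2\ge2$, and the minimum under that constraint is $\kappa'_P$. The logarithms count chains of diagrams that tie for the minimum.

A matrix is called derogatory if some eigenvalue has more than one Jordan block. Such degeneracies include the fragmented EPs of Ref.~\cite{Bid}.

\begin{corollary}\label{C1}
Let $\beta=1$ and assume (A). Condition $S$ on $s_P<\epsilon$ with $P\ge3$, or on $c_P<\epsilon$ with $P\ge4$. As $\epsilon\to0$, the distance from $S$ to the derogatory matrices tends to zero in probability.
\end{corollary}

The minimizing structure is $(2,1)$ for three eigenvalues and $(3,1)$ for four eigenvectors. Thus the extreme events in a reciprocal ensemble are mostly not the single-block EPs that these indicators are meant to find.

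\section{Conclusion}

Superuniversality extends from fundamental singularities to singularities of every order. The $-3$ law is the first member of a family of exact tails whose exponents do not depend on loss, coupling or level statistics. Reciprocity changes the exponents from third order onward for eigenvalues, and from fourth order onward for eigenvectors. The $-4$ law for the CPA-EP-2 is the most accessible experimental test.

The theorems are asymptotic, and we have not estimated where the tails set in. Condition (A) also requires the ensemble to sample every direction in $V_M$, which an experiment with few perturbers may do only approximately.

\appendix

\section{Density of the Random Coupling Model}\label{AppA}

We prove Theorem~\ref{T1}. Throughout the appendices, $\lesssim$ means an inequality up to a constant. Put $d_n=1/[\pi(E_n-i\eta/4\pi)]$.

\emph{Moments.} Consider the terms of $\xi$ with $2^j<|E_n|\le2^{j+1}$. Summation by parts and Eq.~(\ref{levels}) show that $\sum d_n$ is $O(2^{-j/2})$ in every $L^s$. The same holds for $\sum d_n(v_nv_n^\dagger-1)$, whose terms are independent and centered given the levels. So $\xi$ converges almost surely and has moments of all orders.

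\emph{Continuity.} Let $D$ be the real dimension of $V_M$. Let $\Lambda\ge2$ be the least number for which $[1,\Lambda]$ and $[-\Lambda,-1]$ each contain at least $4D$ levels. By Eq.~(\ref{levels}), $\Lambda$ has all moments. Form $4D$ disjoint pairs $(n,n')$ with one level from each interval. Write $\xi=\xi_1+\xi_2$, where $\xi_1$ is the sum over these modes. Given the levels, $\xi_1$ and $\xi_2$ are independent, and $\xi_1$ has characteristic function
\[
\phi(A_1,A_2)=\prod_n\det(1-2iT_n/\beta)^{-\beta/2},\qquad T_n=A_1\,\mathrm{Re}\,d_n+A_2\,\mathrm{Im}\,d_n .
\]
Here $A_1,A_2$ are Hermitian, and real if $\beta=1$. For each pair, $|d_n|,|d_{n'}|\le1$ and $|\mathrm{Im}\,\bar d_nd_{n'}|\gtrsim\Lambda^{-4}$. Hence $\max(\|T_n\|,\|T_{n'}\|)\gtrsim\Lambda^{-4}\|A\|$, which gives
\[
|\phi|\le(1+c\Lambda^{-8}\|A\|^2)^{-D}.
\]
Each derivative of $\phi$ is $O(|\phi|)$, because $\|(1-2iT_n/\beta)^{-1}\|\le1$. By Fourier inversion, $\xi_1$ has a continuous conditional density $p_1$ with $(1+\|\xi_1\|)^sp_1\lesssim\Lambda^{4D}$ for every $s$.

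Convolve with the law of $\xi_2$ and average over the levels. By dominated convergence, $\xi$ and hence $K$ have continuous densities that decay faster than any power. The Jacobian of $S\mapsto K$ is polynomial in $K$, and $\|K\|\to\infty$ as $\det(1+S)\to0$. So $p$ is continuous. It is supported in $B$ because $\mathrm{Im}\,K\ge0$.

\emph{Positivity.} For almost every spectrum, the support of $\xi_2$ contains every matrix with positive definite imaginary part. To see this, choose $M$ of the $v_n$ to produce the desired imaginary part exactly. Write the missing real part as a difference of two positive matrices. Produce each of these with $M$ very distant levels of the appropriate sign, which adds an arbitrarily small imaginary part. The remaining sum is arbitrarily small with positive probability.

Also, $p_1$ is positive at points arbitrarily close to $0$. The convolution is therefore positive wherever $\mathrm{Im}\,\xi>0$. This includes the point $K=i$, which is $S=0$. \qed

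\section{From Volumes to Tails}\label{AppB}

We prove Theorem~\ref{T2}. By a theorem of Comte, Lion and Rolin \cite{CLR}, the volume of a bounded semialgebraic family of sets is a polynomial in globally subanalytic functions of the parameter and their logarithms. Such functions have convergent Puiseux expansions. So for a real polynomial $\varphi$ and small $\epsilon>0$,
\[
I_\varphi(\epsilon):=\int_{B\cap\{f<\epsilon\}}\varphi\,dS=\sum_{j=0}^{J}(\ln\epsilon)^j\,h_j(\epsilon^{1/n}),
\]
with $h_j$ meromorphic at $0$. This expansion can be differentiated term by term.

Since $I_1$ is positive and tends to zero, it is asymptotic to a multiple of $g=\epsilon^{\nu-1}\ln^b(1/\epsilon)$ with $\nu>1$. Since $|I_\varphi|\le I_1\max_B|\varphi|$, the ratios $I_\varphi/g$ and $I'_\varphi/g'$ have a common finite limit. This limit is a bounded positive linear functional of $\varphi$, so it equals $\int\varphi\,d\ell_f$ for a finite measure $\ell_f$.

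Now choose $\varphi$ with $|p-\varphi|\le\tau$ on $B$. Every increment of $I_p-I_\varphi$ is at most $\tau$ times the corresponding increment of $I_1$. So $I_p$ is locally Lipschitz for small $\epsilon$, and $|I_p'-I_\varphi'|\le\tau I_1'$ almost everywhere. Letting $\tau\to0$ shows that $I_p/g$ and $I'_p/g'$ tend to $\int p\,d\ell_f$, the latter outside a null set. Equation~(\ref{tail}) follows from $\mathcal P(x)=x^{-2}I_p'(1/x)$.

Finally, pick $t$ such that $p\ge p(0)/2$ on $tB$. The map $S\mapsto tS$ preserves $\{f<\epsilon\}$. Hence $I_p\ge\frac12p(0)t^DI_1$, and $A>0$. \qed

\section{Staircase Diagrams}\label{AppC}

Appendices~\ref{AppC}--\ref{AppE} concern $\beta=1$. A \emph{diagram} is a sequence of column heights $n_0,n_1,\ldots\ge0$ with sum $P$, not necessarily decreasing. Its cost $\kappa(n)$ is given by Eq.~(\ref{cost}).

Place column $l$ at the site $l/2$ of $\mathbb Z$ if $l$ is even, and at $-(l+1)/2$ if $l$ is odd. The columns then appear in the order $\ldots,3,1,0,2,4,\ldots$ Regard the cells as particles at sites $z_1\ge\cdots\ge z_P$. Call a diagram \emph{split} if $z_1>z_2$ and $z_{P-1}>z_P$. A Young diagram is split exactly when $\mu_1-\mu_2\ge2$. A \emph{chain} is a sequence of distinct diagrams along which every $z_i$ is nonincreasing.

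\begin{lemma}\label{L1}
The least cost is $\kappa_P$ among all diagrams and $\kappa_P'$ among split diagrams. In both problems the minimizers are Young diagrams. The longest chains of minimizers have $b_P+1$ and $b'_P+1$ members, respectively.
\end{lemma}

\begin{proof}
Exactly $j$ cells have level $j$. The minimizers are therefore $n_l=k-l+\chi_l$ for $0\le l\le k$, where $\chi_l\in\{0,1\}$ and $\sum\chi_l=r$. Their cost is $\kappa_P$. The $r$ marks $\chi_l=1$ lie on $k+1$ consecutive sites. So $\sum z_i$ varies over a range of width $r(k+1-r)$, and it strictly decreases along a chain. Moving one mark by one site at a time attains this length.

The two end sites are columns $k$ and $k-1$. Such a diagram is split exactly when $\chi_k=1$ and $\chi_{k-1}=0$. For $r\ge1$ this leaves $r-1$ marks on $k-1$ sites, which gives $b'_P=(r-1)(k-r)$.

For $r=0$ the staircase is not split. A diagram of cost $\kappa_P+1$ has one hole at level $k$ and one extra cell at level $k+1$. Number the sites $0,\ldots,k$, starting from column $k$. The staircase has $0$ particles at site $0$, two at site $1$, and one at site $k$. Splitting requires that site $k$ be unchanged, and that either the extra cell be at site $0$ or the hole be at site $1$. The possible pairs (extra, hole) are
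\[
(0,k-1),\ldots,(0,1),\ (2,1),\ldots,(k-1,1).
\]
These $2k-3$ diagrams are Young diagrams. Each step in the list moves particles only away from site $0$, so the list or its reverse is a chain.
\end{proof}

From now on $(\kappa_*,b_*,q)$ stands for either $(\kappa_P,b_P,0)$ or $(\kappa'_P,b'_P,2+1/M)$. Write $i'=P+1-i$ and $T(u)=(1-|u|)_+$. On the cone $\mathcal A=\{a_1\ge\cdots\ge a_P,\ a_{i'}=-a_i\}$ define
\begin{equation}\label{F}
F(a)=\frac{P(P+1)}2+\frac12\sum_{i,j}T(a_i-a_j)+\sum_i\Big[2|a_i|+\frac12T(2a_i)\Big],
\qquad F_q=F+q\,T(a_1-a_2).
\end{equation}

\begin{lemma}\label{L2}
The minimum of $F_q$ is $\kappa_*$, and the set of minimizers has dimension $b_*$. This set contains a $b_*$-dimensional simplex $\Sigma$ on which $a_i-a_{i+1}\le1$ for all $i$. When $q>0$, also $a_1-a_2=1$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $z_i(t)$ be the integer nearest to $a_i-t$, and let $n(t)$ be the resulting diagram. For $0<t<1/2$, site $z$ is column $\lfloor2|z+t|\rfloor$, so
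\[
\kappa(n(t))=\frac{P(P+1)}2+\frac12\#\{(i,j):z_i=z_j\}+\sum_i\Big(\frac12+\lfloor2|z_i+t|\rfloor\Big).
\]
The right side is even in $t$, because $z_i(-t)=-z_{i'}(t)$. Average it over $|t|<1/2$. Then $z_i=z_j$ on a set of measure $T(a_i-a_j)$. Also $z_i+t$ is uniform on $(a_i-\frac12,a_i+\frac12)$, so the last bracket has mean $2|a_i|+\frac12T(2a_i)$. Thus
\[
F(a)=2\int_0^{1/2}\kappa(n(t))\,dt\ \ge\ \kappa_P .
\]

The diagram $n(t)$ fails to be split on a subset of $(0,1/2)$ of measure at most $T(a_1-a_2)$. There its cost is at least $\kappa'_P-1$. For $q>2$ it follows that $F_q\ge\kappa'_P+(q-2)T(a_1-a_2)$.

In both cases, $F_q(a)=\kappa_*$ forces $n(t)$ to run through a chain of minimizers of the relevant problem in Lemma~\ref{L1}. The point $a$ is a linear function of the times spent at its members, since $a_i=\int_0^{1/2}(z_i-z_{i'})\,dt$. So the minimizing set has dimension at most $b_*$.

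Conversely, for a Young diagram $\mu$ let $h(\mu)\in\mathcal A$ list the numbers $\frac{\mu_i-1}2,\frac{\mu_i-3}2,\ldots,-\frac{\mu_i-1}2$ from all rows, in decreasing order. The particles of $\mu$ are at $z_i=\lfloor h_i\rfloor$. Consecutive gaps of $h$ are at most $1$, and $h_1-h_2=1$ if $\mu$ is split.

Take a longest chain $\mu^0,\ldots,\mu^{b_*}$ and a convex combination $a=\sum_j\tau_jh(\mu^j)$. Along the chain $z_i+z_{i'}\in\{0,-1\}$, and both terms are nonincreasing. Hence each $h_i=(z_i-z_{i'})/2$ changes at most once, from an integer to an adjacent half-integer. Rounding $a_i-t$ now shows that $n(t)=\mu^j$ on successive intervals of length $\tau_j/2$. So $F_q(a)=\kappa_*$, and $a$ determines the $\tau_j$. These points form $\Sigma$.
\end{proof}

\section{Reciprocal Systems with $P$ Channels}\label{AppD}

Let $d(u,v)=\min_{\zeta\in\mathbb C}|u-\zeta v|/|u|$, so that $d(R_j,R_k)^2=1-|C_{jk}|^2$. We call $d$ the angle. For invertible $g$, and for eigenvectors of a matrix $X$,
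\begin{equation}\label{angle}
d(gu,gv)\le\|g\|\|g^{-1}\|\,d(u,v),\qquad|\lambda_j-\lambda_k|\le2\|X\|\,d(R_j,R_k).
\end{equation}
The second bound follows by applying $X-\lambda_k$ to $R_j-\zeta R_k$. We ignore the null set of matrices with repeated eigenvalues.

Let $\mathcal C_\varrho(\delta,\theta)$ be the set of $X\in V_P$ with $\|X\|\le\varrho$, all $|\lambda_j|\le\delta$, and all eigenvector angles at most $\theta$. Put $L=\ln(1/\delta)$ and
\[
\Phi(\delta,\theta)=\delta^{\kappa_*-2}\,(1+L_+)^{b_*}\max(1,\theta/\delta)^q .
\]

\begin{lemma}\label{L3}
Fix $\varrho>0$. For $\delta\le1/2$ and $\theta>0$ we have $\vol\mathcal C_\varrho(\delta,\theta)\lesssim\delta^2\Phi(\delta,\theta)$. There is also a constant $C$ such that
\[
\vol\mathcal C_\varrho(C\delta,1)\gtrsim\delta^{\kappa_P}L^{b_P},\qquad
\vol\mathcal C_\varrho(C\delta,C\delta)\gtrsim\delta^{\kappa'_P}L^{b'_P}.
\]
\end{lemma}

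\begin{proof}
We average over the group $G=O(P,\mathbb C)$ and use its Cartan decomposition, devices familiar from counting problems \cite{Counting}.

\emph{Coordinates.} A unitary change of basis turns the bilinear form into the antidiagonal unit matrix. Then $V_P$ consists of the matrices with $X_{ij}=X_{j'i'}$. Each $g\in G$ is $k_1e^uk_2$, with $k_1,k_2$ in the compact group $\mathcal K=G\cap U(P)$ and $u\in\mathcal A$ viewed as a diagonal matrix. Haar measure is \cite{Helgason}
\[
dg\propto\prod_{i<j,\ i+j\le P}\sinh^2(u_i-u_j)\,dk_1\,du\,dk_2 .
\]

Put $u=La$. The Haar density is at most a constant times $\delta^{-H(a)}$, where $H=\sum_{i,j}(a_i-a_j)_+-\sum_i(2a_i)_+$. It is of exactly that order when all gaps $u_i-u_{i+1}$ exceed $1$. The box in $V_P$ with complex half-widths $\min(1,\delta^{1-a_i+a_j})$ has volume of order $\delta^{Q(a)}$, where $Q=\sum_{i,j}(1-a_i+a_j)_++\sum_i(1-2a_i)_+$. The second sum accounts for the unpaired entries $j=i'$. Symmetrizing under $a\to-a$, with $(1-u)_++(1+u)_+=1+|u|+T(u)$, gives
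\[
Q-H=F .
\]

\emph{Upper bound.} Each $X\in\mathcal C_\varrho(\delta,\theta)$ equals $g_0Zg_0^{-1}$, with $g_0\in G$ and $Z$ diagonal in the original basis, so that $\|Z\|\le\delta$. In that basis the columns of $g_0$ are eigenvectors, all within angle $\theta$ of the first. So the two largest singular values of $g_0$ satisfy $\sigma_2/\sigma_1\le\sqrt P\,\theta$.

Every $g$ in the translate by $g_0$ of a fixed neighborhood of the identity then satisfies $\|g^{-1}Xg\|\le C\delta$ and $\sigma_2/\sigma_1\le C\theta$. By Fubini's theorem,
\[
\vol\mathcal C_\varrho(\delta,\theta)\lesssim\int_{\sigma_2/\sigma_1\le C\theta}\vol\{X:\|X\|\le\varrho,\ \|g^{-1}Xg\|\le C\delta\}\,dg .
\]
The inner set, conjugated by $k_1^{-1}$, lies in a constant multiple of the box. The constraint reads $\delta^{a_1-a_2}\le C\theta$, which implies $1\lesssim\max(1,\theta/\delta)^q\,\delta^{qT(a_1-a_2)}$. Hence
\[
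\vol\mathcal C_\varrho(\delta,\theta)\lesssim\max(1,\theta/\delta)^q\,L^{\dim\mathcal A}\int_{\mathcal A}\delta^{F_q(a)}\,da .
\]
The function $F_q$ is continuous and piecewise affine, with finitely many pieces, and $F_q\ge2\sum|a_i|$. So $F_q-\kappa_*$ is at least a constant times the distance to its polyhedral set of minimizers. By Lemma~\ref{L2} the integral is $O(\delta^{\kappa_*}L^{b_*-\dim\mathcal A})$.

\emph{Lower bound.} Let $Z_0\in V_P$ have ones on the two diagonals adjacent to the main one, and zeros elsewhere. Its spectrum is simple, and its eigenvectors have nonzero first components. Choose a compact neighborhood $\mathcal Z_0$ on which this persists, and let $\mathcal Z$ be the union of its $\mathcal K$-conjugates.

Take $u=La+u_0+v$ with $a\in\Sigma$ and $|v|\le1$, where $u_0\in\mathcal A$ is fixed with large gaps. These $u$ fill a set of measure $\gtrsim L^{b_*}$. For each of them consider
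\[
X=\delta\,k_1e^uZe^{-u}k_1^{-1},\qquad Z\in\mathcal Z_0,\qquad|(Z-Z_0)_{ij}|\le\delta^{a_i-a_j-1}.
\]
These $X$ fill a volume $\gtrsim\delta^{Q(a)}$. They are bounded because $a_i-a_{i+1}\le1$, and their eigenvalues are $O(\delta)$. If $a_1-a_2=1$, all their eigenvectors lie within $O(\delta)$ of the first column of $k_1$. They also satisfy $g^{-1}Xg\in\delta\mathcal Z$ for $g=k_1e^uk_2$.

Let $\mathcal C$ be the set in question, with a large radius $\varrho$. We have shown that the pairs $(X,g)\in\mathcal C\times G$ with $g^{-1}Xg\in\delta\mathcal Z$ have measure $\gtrsim\delta^{\kappa_*}L^{b_*}$. For fixed $X$, the admissible $g$ lie in a translate of a fixed compact set. This is because $\mathcal Z$ is diagonalized by a bounded subset of $G$, and a diagonal matrix with distinct entries has a finite stabilizer. So $\vol\mathcal C\gtrsim\delta^{\kappa_*}L^{b_*}$. Rescaling $X$ gives the bound for any $\varrho$.
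\end{proof}

\section{Additional Channels}\label{AppE}

Let $\mathcal E(\delta,\theta,y)$ be the set of matrices with $|\det X|\le y$ that have $P$ eigenvalues within $\delta$ of one another, whose eigenvectors are within angle $\theta$ of one another.

\begin{lemma}\label{L4}
For $P\le m\le M$, every bounded $U\subset V_m$, and all $\delta,\theta,y>0$,
\begin{equation}\label{main}
\vol\big(U\cap\mathcal E(\delta,\theta,y)\big)\le C_U\,\Phi(\delta,\theta)\,y^{2/P}.
\end{equation}
\end{lemma}

\begin{proof}
We use three elementary facts.
\begin{enumerate}
\item[(a)] $|\det X|^{-2/P}$ is locally integrable. Indeed $2/P\le1$, and $\det X$ is affine in $X_{11}$ with slope equal to the complementary minor, so one can induct on the size.
\item[(b)] The set of $\lambda\in\mathbb C$ with $\prod_{j=1}^P|\lambda+\lambda_j|\le y$ lies in $P$ discs of radius $y^{1/P}$.
\item[(c)] A submersion is locally a projection, so a set and its preimage have locally comparable volumes.
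\end{enumerate}
Bounded conjugations change $\theta$ only by a constant factor, by Eq.~(\ref{angle}). By (a), the bound is trivial when $\delta$ is bounded below. By compactness it suffices to prove it near each matrix $X_0$. We induct on $m$.

\emph{The case $m=P$.} Write $X=\lambda+X'$ with $X'$ traceless. If $X'$ is admissible and $|\lambda|\le\delta$, then $\lambda+X'\in\mathcal C_\varrho(2\delta,\theta)$. By Lemma~\ref{L3} the admissible $X'$ therefore have volume $\lesssim\Phi$. Integrating over $\lambda$ with (b) gives Eq.~(\ref{main}).

\emph{Several distinct eigenvalues.} Let $m>P$, and suppose $X_0$ has at least two distinct eigenvalues. Its generalized eigenspaces are orthogonal for the bilinear form. So $X_0$ is a complex orthogonal conjugate of a direct sum of smaller symmetric blocks with disjoint spectra. The map $(g,X_1,X_2,\ldots)\mapsto g(\oplus X_a)g^{-1}$ is a submersion there, by Sylvester's equation.

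For small $\delta$ the $P$ eigenvalues belong to one block. Apply the inductive bound to that block, with $y$ divided by the moduli of the other determinants. Then integrate over the other blocks using (a).

\emph{One eigenvalue.} Let $X_0=\lambda_0+e$ with $e$ nilpotent. If $\lambda_0\ne0$, the set is empty near $X_0$ unless $y\gtrsim1$. The bound then follows by translation from the bound at $e$ with constant $y$. So take $X_0=e$, of Jordan type $\mu$, and induct downward on the dimension of its similarity class. We use a transversal slice \cite{Slice}.

Similar symmetric matrices are conjugate under $G=O(m,\mathbb C)$ \cite{Gantmacher}. We may therefore take $e$ in Jordan form and $V_m=\{X=JX^TJ\}$, where $J$ is a direct sum of antidiagonal unit blocks of sizes $\mu_i$. Let $\mathcal Y$ be the space of matrices commuting with $e^\dagger$. It is the orthogonal complement of $[\mathfrak{gl}_m,e]$. Both spaces are invariant under $X\mapsto JX^TJ$, so
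\[
V_m=[\mathrm{Lie}\,G,e]\oplus\mathcal W,\qquad\mathcal W=\mathcal Y\cap V_m .
\]

Let $h=\oplus_i\,\mathrm{diag}(\frac{\mu_i-1}2,\ldots,-\frac{\mu_i-1}2)$. Then $t^h\in G$, and the scaling $t*X=t\,t^{-h}Xt^h$ fixes $e$. On the block $(i,j)$ of $\mathcal Y$, which is Toeplitz, it acts with the positive weights
\[
1+|\mu_i-\mu_j|/2+l,\qquad0\le l<\min(\mu_i,\mu_j).
\]
Symmetry ties block $(j,i)$ to block $(i,j)$ and does not constrain the diagonal blocks. Volume on the slice $e+\mathcal W$ therefore scales with the exponent
\[
\sum_i\mu_i(\mu_i+1)+\sum_{i<j}\mu_j(\mu_i+1)=\kappa(\mu),
\]
where Eq.~(\ref{cost}) is taken with $m$ in place of $P$.

The scaling contracts the slice to $e$. So the conjugation map $G\times(e+\mathcal W)\to V_m$ is a submersion everywhere, and $e+\mathcal Y$ is transversal to every similarity class. A nilpotent $Y\ne e$ in the slice is similar to each $t*Y$, so its class meets $e+\mathcal Y$ in positive dimension. By transversality, that class has larger dimension than the class of $e$.

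Choose a compact shell $\Omega$ in the traceless part of the slice, not containing $e$, whose images under $t=1,\frac12,\frac14,\ldots$ cover a punctured neighborhood of $e$. We claim that
\begin{equation}\label{shell}
\vol\{(\lambda,Y)\in\mathbb C\times\Omega:\ \lambda+Y\in\mathcal E(\delta,\theta,y)\}\lesssim\Phi(\delta,\theta)\,y^{2/P}.
\end{equation}
Each point $\lambda+Y$ either has several eigenvalues or has a nilpotent part of larger class. For bounded $\lambda$ the claim thus follows from the cases already treated and (c). Taking $y$ constant, the admissible $Y$ have volume $\lesssim\Phi$. For $|\lambda|\ge2+2\max_\Omega\|Y\|$ we have $|\det(\lambda+Y)|\ge(|\lambda|/2)^m\ge1$. Such $\lambda$ occur only if $y\ge1$, and they occupy an area $\lesssim y^{2/m}\le y^{2/P}$. This proves Eq.~(\ref{shell}).

If $t*X\in\mathcal E(\delta,\theta,y)$, then $X\in\mathcal E(\delta/t,\theta t^{1-\mu_1},yt^{-m})$ by Eq.~(\ref{angle}). The shell at scale $t$ therefore contributes at most a constant times $t^\omega\Phi(\delta,\theta)y^{2/P}$, where
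\[
\omega=\kappa(\mu)-\kappa_*+2-\frac{2m}P-q(\mu_1-2)_+ .
\]
Deleting the last cell of the first row leaves $m-1$ distinct cells, so $\kappa(\mu)\ge\kappa_{m-1}+m+\mu_1$. Moreover $\kappa_{m-1}\ge\kappa_P+m-1-P$, $\kappa_*\le\kappa_P+1$ and $2m/P\le2+m-P$. Since $\mu_1\le m\le M$ and $q\le2+1/M$,
\[
\omega\ge m+\mu_1-2-q(\mu_1-2)_+\ge1 .
\]
The sum over shells converges, and (c) transfers the bound from the slice to $V_m$.
\end{proof}

\section{Proof of Theorem~\ref{T3} and Corollary~\ref{C1}}\label{AppF}

By Theorem~\ref{T2} it suffices to find the order of $\vol(B\cap\{f<\epsilon\})$. In part (i), taking the linear forms as coordinates gives $\epsilon^{2N}$.

\emph{Upper bounds.} For $\beta=2$, Lebesgue measure in Schur coordinates has Jacobian $\prod_{j<k}|\lambda_j-\lambda_k|^2$ \cite{Ginibre}. On a cluster of $P$ eigenvalues of diameter $\delta$ this is $O(\delta^{P(P-1)})$. The $P-1$ relative positions contribute $\delta^{2(P-1)}$. Integrating over the cluster's position with (b), and then over the other eigenvalues, gives Eq.~(\ref{main}) with $\Phi=\delta^{P(P+1)-2}$. For $\beta=1$ we use Lemma~\ref{L4}.

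In part (ii) take $\delta=\epsilon$, $\theta=y=1$ and $q=0$. If $c_P<\epsilon$, then the angles are at most $\theta=\sqrt{2\epsilon}$, and the eigenvalues are within $\delta=2\theta$ by Eq.~(\ref{angle}). Take $y=1$ in part (iii) and $y=\epsilon$ in part (iv). The three resulting bounds are
\begin{equation}\label{orders}
\epsilon^{\kappa_P-2}\ln^{b_P}\frac1\epsilon,\qquad
\epsilon^{\kappa'_P/2-1}\ln^{b'_P}\frac1\epsilon,\qquad
\epsilon^{\kappa'_P/2-1+2/P}\ln^{b'_P}\frac1\epsilon .
\end{equation}

\emph{Lower bounds.} In any ball about $0$, the traceless $X'\in V_P$ with eigenvalues $O(\delta)$ have volume $\gtrsim\delta^{\kappa_P-2}L^{b_P}$. Those whose angles are also $O(\delta)$ have volume $\gtrsim\delta^{\kappa'_P-2}L^{b'_P}$. For $\beta=1$ this follows from Lemma~\ref{L3} by removing the trace, which is $O(\delta)$.

For $\beta=2$, work near a small multiple of the nilpotent Jordan block. The coefficients of the characteristic polynomial are part of a coordinate system there. Requiring the $j$th to be $O(\delta^j)$, for $2\le j\le P$, gives volume $\asymp\delta^{P(P+1)-2}$. The eigenvectors are the values at $\lambda_j$ of the last column of $\mathrm{adj}(X'-\lambda)$. This column is analytic and nonzero near the Jordan block and $\lambda=0$, so the angles are $O(\delta)$.

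Now set $S=g[(\lambda+X')\oplus Y]g^{-1}$. Here $g$ is near the identity, and complex orthogonal if $\beta=1$. The block $Y\in V_{M-P}$ is near a fixed invertible matrix of norm $1/2$, and is absent if $M=P$. This map is a submersion for small $\lambda$ and $X'$.

Take $\delta=c\epsilon$ in part (ii) and $\delta=c\sqrt\epsilon$ in parts (iii) and (iv), with $c$ small. Let $\lambda$ fill a fixed small disc in parts (ii) and (iii), and the disc $|\lambda|\le c\epsilon^{1/P}$ in part (iv). Then $f<\epsilon$, and the volumes match Eq.~(\ref{orders}). This proves Theorem~\ref{T3}.

\emph{The corollary.} At a non-derogatory symmetric matrix, $1,S,\ldots,S^{M-1}$ are linearly independent. They are proportional to the gradients of $\tr S,\ldots,\tr S^M$, so the characteristic polynomial map is a submersion. Lebesgue measure on its coefficients is proportional to $\prod_{j<k}|\lambda_j-\lambda_k|^2\prod_jd^2\lambda_j$. Within any compact set of non-derogatory matrices, the event $s_P\le\delta$ therefore has probability $O(\delta^{P(P+1)-2})$.

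The diagram $(P-1,1)$ has cost $P(P+1)-(P-2)$, and it is split for $P\ge4$. Hence $\kappa_P<P(P+1)$ for $P\ge3$, and $\kappa'_P<P(P+1)$ for $P\ge4$. Take $\delta=\epsilon$ for $s_P$ and $\delta=2\sqrt{2\epsilon}$ for $c_P$. The compact set then contributes a vanishing fraction of the total probability, whose order is given by Eq.~(\ref{orders}). \qed

\end{document}
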